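\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\w}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The Optimal Cost of Computing Hausdorff Dimension]
{High Order Nonnegative Approximation of Perron-Frobenius Operators and the
Optimal Cost of Computing Hausdorff Dimension in $\R^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Falk and Nussbaum used nonnegative matrices with $n$ rows to enclose, to within
$O(n^{-2})$, the Hausdorff dimension $d$ of the Cantor set generated by a
separated $C^3$ iterated function system on an interval. For $C^{1+\alpha}$
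systems, with any real $\alpha>0$, we construct sparse nonnegative matrices
which give $O(n^{-\alpha/d})$, and we prove that no rigorous method does better
with $n$ evaluations of the maps. The lower bound holds at each individual
system. We also show that an enclosure of width $\eps$ can be computed in
$O(\eps^{-d/\alpha})$ operations, with no logarithmic loss. For the spectral
radius of a Perron-Frobenius operator with general weights, we determine the
optimal cost without any separation hypothesis: it is given by the
quantization error of the eigenmeasure. For the dimension, separation cannot be
dropped.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper is concerned with how much work is needed to obtain guaranteed upper
and lower bounds for the Hausdorff dimension of the invariant set of an
iterated function system (IFS) whose maps have only finitely many derivatives.

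Let $\theta_1,\dots,\theta_m$ be contractions of $I=[0,1]$, let $C$ be the
nonempty compact set with $C=\bigcup_j\theta_j(C)$, and put $d=\dim_H(C)$.
Given positive weights $g_j$, consider on $C(I)$ the Perron-Frobenius operator
\begin{equation*}
(L_sf)(x)=\sum_{j=1}^m g_j(x)^s f(\theta_j(x)),
\end{equation*}
with spectral radius $\lambda_s=r(L_s)$. When $g_j=|\theta_j'|$ and the pieces
$\theta_j(C)$ are suitably separated, $d$ is the solution $s_*$ of
$\lambda_s=1$; see \cite{Bowen}, \cite{MU}.

For $C^3$ maps, Falk and Nussbaum \cite{FN1} used piecewise linear collocation
on a mesh of size $h$ to produce matrices $A_s$ and $B_s$, with nonnegative
entries and about $1/h$ rows, such that
\begin{equation}
\label{FN}
r(A_s)\le\lambda_s\le r(B_s)\le(1+O(h^2))\,r(A_s).
\end{equation}
They raised the problem of proving such inequalities for polynomials of higher
degree, where negative entries appear. In \cite{FN2} they obtained enclosures
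of order $h^p$ with polynomials of degree $p$, by discretizing a power of $L_s$
which depends on $p$ and finding a nonstandard invariant cone. Brown
\cite{Brown} adapted this ``hidden positivity'' to B-splines and reached order
$h^{p+1}$ for continued fraction systems. The second order method has been
carried to higher dimensions in \cite{CLUW} and \cite{BCLU}, and an earlier
method, based on Markov partitions, is due to McMullen \cite{McMullen}. For
analytic maps there are much faster methods (see \cite{JP}, \cite{PV},
\cite{DeLeo}), whose speed depends on analyticity. We know of no previous
result which identifies the best possible rate for finitely smooth maps.

Here we determine that rate for maps of class $C^{1+\alpha}$, for every real
$\alpha>0$. First, we show that \eqref{FN} holds with $h^\alpha$ in place of
$h^2$, for sparse matrices which have $n=O(h^{-d})$ rows and whose entries are
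still nonnegative. The error is thus $O(n^{-\alpha/d})$. The idea is to expand
the polynomial attached to a mesh interval in the Bernstein basis of a
\emph{larger} interval. The maps $\theta_j$ send the enlarged intervals well
inside one another, and the classical positivity of Bernstein subdivision (see
\cite{Farouki}) then survives the nonlinear terms. These matrices are different
from those of \cite{FN2}. The device of discarding mesh intervals far from $C$
appears already in \cite{FN1}.

Second, we prove that the exponent $\alpha/d$ is optimal among all rigorous
algorithms which learn about the maps by evaluating them. For each separated
system with $d<1$, an enclosure of width $\eps$ requires at least a constant
times $\eps^{-d/\alpha}$ evaluations. We also give an algorithm whose total
number of operations has this order, including the work of finding the
eigenvalue and solving $\lambda_s=1$.

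Third, we solve the corresponding problem for $\lambda_s$, for all $s>0$,
general weights, and arbitrary overlaps. The optimal cost is, up to constants,
the number of points needed to quantize the eigenmeasure of $L_s$ with error
$\eps$ of order $\alpha$. The algorithm attains this cost without being told
anything about that measure.

It may be useful to compare these results with the theory of numerical
integration. There the measure is known and the problem is linear. Lower bounds
by means of bump functions go back to Bakhvalov \cite{Bakhvalov}, the relation
between quadrature and quantization is well known (see \cite{GL}), and Dereich
and M\"uller-Gronbach \cite{DM} obtained optimal quadrature rates for
self-similar measures. In our problem the measure is unknown, and it moves,
together with its support, when the maps are perturbed. Our algorithm applies
the adjoint of $L_s$ to atomic measures. It controls the number of atoms by
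Carath\'eodory's theorem, as in the recombination method of Litterer and Lyons
\cite{LL}, and it alternates iteration with coarsening in the manner of Cohen,
Dahmen, and DeVore \cite{CDD}.

The paper is arranged as follows. Section~\ref{sec:prelim} fixes the hypotheses
and the model of computation, and Section~\ref{sec:main} states the theorems
and applies them to the examples of \cite{FN1}. Sections~\ref{sec:rpf} and
\ref{sec:quant} contain the estimates on which the proofs rest. The matrices
are constructed in Section~\ref{sec:matrices}, the algorithm is analyzed in
Section~\ref{sec:alg}, and the lower bounds are proved in
Section~\ref{sec:lower}. Our results concern orders of growth. We have not
optimized the constants, and we report no numerical experiments.

\section{Preliminaries}
\label{sec:prelim}

Write $\alpha=p+\beta$, where $p\ge0$ is an integer and $0<\beta\le1$. Let
$C^\alpha$ be the space of $C^p$ functions on $I$ for which
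\begin{equation*}
\|f\|_\alpha=\sum_{i=0}^p\|f^{(i)}\|_\infty+[f^{(p)}]_\beta<\infty,
\qquad [u]_\beta=\sup_{x\ne y}\frac{|u(x)-u(y)|}{|x-y|^\beta}.
\end{equation*}
For integer $\alpha$ we thus ask only that $f^{(\alpha-1)}$ be Lipschitz. Put
$|f|_\alpha=\|f-f(0)\|_\alpha$. For a signed measure $\mu$, write
$\mu(f)=\int f\,d\mu$ and $\|\mu\|_*=\sup\{|\mu(f)|:\|f\|_\alpha\le1\}$.

We fix numbers $m\ge2$, $\alpha>0$, $0<c<1$, $K>1/c$, and
$\bar s\ge1+\log m/\log(1/c)$, and call them the \emph{data}. We always take
$0\le s\le\bar s$. The following hypotheses on a system
$(\theta_j,g_j)_{j=1}^m$ will be used.

\smallskip
\noindent (H2.1) Each $\theta_j$ maps $I$ into $I$,
$K^{-1}|x-y|\le|\theta_j(x)-\theta_j(y)|\le c|x-y|$, and
$\|\theta_j\|_\alpha\le K$. Each $g_j$ satisfies $g_j\ge K^{-1}$ and
$\|g_j\|_\alpha\le K$.

\smallskip
\noindent (H2.2) (H2.1) holds, each $\theta_j$ is continuously differentiable,
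and $g_j=|\theta_j'|$. In particular, $\theta_j\in C^{1+\alpha}$.

\smallskip
\noindent (H2.3) There is a nonempty open set $U\subset(0,1)$ such that the
sets $\theta_j(U)$ are pairwise disjoint subsets of $U$.

\smallskip
We say that (H2.1) or (H2.2) holds \emph{strictly} if it holds with smaller
values of $c$ and $K$. This can always be arranged by enlarging these two
numbers slightly. If the sets $\theta_j(C)$ are disjoint, as in \cite{FN1},
then (H2.3) holds with $U$ a finite union of intervals, namely
$U=\{x\in(0,1):\dist(x,C)<\delta\}$ for small $\delta$. In statements about
cost, we exclude the trivial case in which $C$ is a single point.

We write $X\lesssim Y$ if $X\le\Gamma Y$ with $\Gamma$ depending only on the
data, and $X\asymp Y$ if also $Y\lesssim X$. All such constants can be computed
by following the proofs. Constants in $O(\cdot)$ may also depend on the system
and on $s$.

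Since $K^{-1}\le g_j\le K$, positivity gives
$|\log\lambda_s-\log\lambda_t|\le|s-t|\log K$. Under (H2.2) we also have
$g_j\le c$, so
\begin{equation}
\label{slope}
(t-s)\log(1/c)\le\log\lambda_s-\log\lambda_t\le(t-s)\log K,\qquad s<t.
\end{equation}
As $\lambda_0=m$, there is then a unique $s_*\in(0,\bar s)$ with
$\lambda_{s_*}=1$. If (H2.3) holds as well, then $s_*=d$; we recall the proof
in Lemma~\ref{lem:geom}.

Let $\nu_s$ be the probability measure with $L_s^*\nu_s=\lambda_s\nu_s$ (see
Theorem~\ref{thm:rpf}). For a probability measure $\mu$ on $I$, the
\emph{quantization error} of order $\alpha$ is
\begin{equation*}
V_n(\mu)=\min_{Z\subset I,\ 1\le|Z|\le n}\int\dist(x,Z)^\alpha\,d\mu(x).
\end{equation*}
We put
\begin{equation*}
N_s(\eps)=\min\{n\ge1:V_n(\nu_s)\le\eps\}.
\end{equation*}
For formulas for the growth exponent of such quantities, which we shall not
need, see \cite{GL}, \cite{LM}, and \cite{KNZ}.

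An \emph{evaluation} at $x\in I$ returns all the numbers $\theta_j(x)$ and
$g_j(x)$. A \emph{rigorous algorithm} for a quantity, on a class of systems, is
a deterministic procedure which is given the data and $\eps\in(0,1]$, makes
finitely many evaluations at adaptively chosen points, and returns an interval
of length at most $\eps$. For every system in the class, this interval must
contain the quantity. The \emph{cost} is the number of evaluations plus the
number of arithmetic operations, comparisons, exponentials, and logarithms, all
performed exactly. Our lower bounds count evaluations only, and they remain
true if an evaluation also returns all existing derivatives at $x$.

Finally, we record the comparison principle behind \eqref{FN}.

\begin{lem}[see {\cite[Lemma 2.2]{FN1}}]
\label{lem:nonneg}
If $M$ is a square matrix with nonnegative entries, $w$ has positive entries,
and $aw\le Mw\le bw$ coordinatewise, then $a\le r(M)\le b$.
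\end{lem}

\section{Main results and examples}
\label{sec:main}

\subsection{Statement of the results}
The first theorem extends \eqref{FN} to every order. The matrix $M_s$ in it is
defined in \eqref{M} by collocation with polynomials of degree $p$.

\begin{thm}
\label{thm:matrices}
Assume (H2.1). There are $h_0>0$ and $E$, depending only on the data, with the
following property. For mesh size $h\le h_0$, the matrix $M_s$ has nonnegative
entries, at most $m(p+1)$ of them nonzero in each row, and the nonnegative
matrices $A_s=(1+Eh^\alpha)^{-1}M_s$ and $B_s=(1-Eh^\alpha)^{-1}M_s$ satisfy
\begin{equation}
\label{main}
r(A_s)\le\lambda_s\le r(B_s)\le(1+4Eh^\alpha)\,r(A_s).
\end{equation}
Under (H2.2), the matrices can be taken to have $n\lesssim h^{-d}$ rows.
\end{thm}

Under (H2.2), the inequalities $r(B_{s_1})\le1\le r(A_{s_2})$ therefore imply
$s_2\le s_*\le s_1$. By \eqref{slope} and \eqref{main}, they can be satisfied
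with $s_1-s_2\lesssim h^\alpha=O(n^{-\alpha/d})$. The next theorem shows that
this rate is optimal, and that it can be attained at cost $O(n)$.

\begin{thm}
\label{thm:dim}
(a) There is a rigorous algorithm for $s_*$ on the class (H2.2) whose cost on
each system is $O(\eps^{-d/\alpha})$.

(b) Let a system satisfy (H2.2) strictly and (H2.3), with $d<1$. There is
$a>0$ such that, for every $n\ge1$ and every set $Z\subset I$ of at most $n$
points, there are two systems satisfying (H2.2) which coincide with the given
one near $Z$, and whose values $s_*^\pm$ of $s_*$ satisfy
\begin{equation*}
s_*^-\le d-an^{-\alpha/d},\qquad s_*^+\ge d+an^{-\alpha/d}.
\end{equation*}
Hence, for small $\eps$, every rigorous algorithm for $s_*$ makes at least
$(2a/\eps)^{d/\alpha}$ evaluations on the given system. If $U$ is a finite
union of intervals, then both new systems satisfy (H2.3) with the same $U$. In
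that case the lower bound applies to every rigorous algorithm for $\dim_H(C)$
on the class of systems satisfying (H2.2) and (H2.3).
\end{thm}

For the spectral radius, no separation is needed in either direction.

\begin{thm}
\label{thm:radius}
Fix $s\in(0,\bar s]$.

(a) There is a rigorous algorithm for $\log\lambda_s$ on the class (H2.1) whose
cost on each system is $O(N_s(\eps))$.

(b) For each system satisfying (H2.1) strictly, there is $a>0$ such that, for
small $\eps$, every rigorous algorithm for $\log\lambda_s$ on the class (H2.1)
makes at least $aN_s(\eps)$ evaluations on that system.
\end{thm}

The condition $d<1$ in Theorem~\ref{thm:dim} is needed. Any system which agrees
with $\{x/2,(x+1)/2\}$ at $0$ and $1$ has $C=I$, so two evaluations determine
its dimension. Without separation, on the other hand, no number of evaluations
need suffice.

\begin{thm}
\label{thm:overlap}
The system $\theta_1(x)=\theta_2(x)=x/10$, $\theta_3(x)=(x+2)/10$ has
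$d=\log_{10}2$. For every finite $Z\subset I$, there are systems arbitrarily
close to it in $C^\infty$ which coincide with it near $Z$ and whose invariant
sets have dimension at least $\frac54\log_{10}2$.
\end{thm}

\subsection{Examples}
The low regularity example of \cite{FN1} is
\begin{equation*}
\theta_1(x)=\frac{x+ax^{7/2}}{3+2a},\qquad
\theta_2(x)=\theta_1(x)+\frac{2+a}{3+2a},\qquad 0\le a\le1.
\end{equation*}
Here we may take $\alpha=5/2$ and $U=(0,1)$. For $a=1/2$, it is computed in
\cite{FN1} that $d=0.73347\ldots$. Our matrices then give error $O(n^{-3.4})$
in place of $O(n^{-2})$. A method which is to improve on the exponent $5/(2d)$
must use more about the maps than evaluations and the bounds in (H2.2).

For continued fractions with digits in a subset of $\{1,\dots,b\}$, the maps
$1/(x+j)$ are contractions of $[1/(b+1),1]$. After an affine change of variable,
Theorem~\ref{thm:matrices} applies with $\alpha=p+1$ for every $p$, and gives
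nonnegative matrices with error $O(h^{p+1})$.

\begin{remark}
In \cite{FN1} it is allowed that only the compositions of some fixed length $k$
are contractions. Our upper bounds then apply to the system of these
compositions. Its operator is $L_s^k$, and it has the same $C$, $\nu_s$, and
$s_*$.
\end{remark}

\section{Uniform estimates for eigenfunctions and eigenmeasures}
\label{sec:rpf}

From now on we assume (H2.1). The results of this section are a form of the
Ruelle-Perron-Frobenius theorem, and the arguments are of a standard kind (see
\cite{Baladi}). We include them because the constants must depend only on the
data.

For a word $\w=j_1\cdots j_k$ of length $|\w|=k$, put
\begin{equation*}
\theta_\w=\theta_{j_1}\circ\cdots\circ\theta_{j_k},\qquad
g_\w=\prod_{i=1}^k g_{j_i}\circ\theta_{j_{i+1}\cdots j_k}.
\end{equation*}
Then $L_s^kf=\sum_{|\w|=k}g_\w^s\,f\circ\theta_\w$, and $g_\w=|\theta_\w'|$
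under (H2.2).

\begin{lem}
\label{lem:dist}
If $|\w|=k$ and $f\in C^\alpha$, then
\begin{equation*}
|f\circ\theta_\w|_\alpha\lesssim c^{\beta k}\|f\|_\alpha,\qquad
\|g_\w^s\|_\alpha\lesssim\min_I g_\w^s.
\end{equation*}
\end{lem}

\begin{proof}
We prove the first estimate with $\alpha$ replaced successively by
$a=\beta,\beta+1,\dots,\alpha$. It is clear for $a=\beta$. Suppose that it
holds for $a$, let $\|u_i\|_a\lesssim1$, and put
$F_i=u_i\circ\theta_{j_{i+1}\cdots j_k}$. For any $x\in I$, write
$F_i=F_i(x)+(F_i-F_i(x))$ and use $\|FG\|_a\lesssim\|F\|_a\|G\|_a$. This gives
\begin{equation}
\label{prod}
\Big\|\prod_{i=1}^kF_i\Big\|_a\le
\prod_{i=1}^k\big(|F_i(x)|+\Gamma c^{\beta(k-i)}\big),\qquad\Gamma\lesssim1.
\end{equation}
If $a+1\le\alpha$, take $u_i=\theta_{j_i}'$. Since $|u_i|\le c$, we get
$\|\theta_\w'\|_a\lesssim c^k$, and hence
\begin{equation*}
|f\circ\theta_\w|_{a+1}\le2\|(f'\circ\theta_\w)\,\theta_\w'\|_a
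\lesssim c^k\|f\|_{a+1}.
\end{equation*}
This completes the induction. The second estimate follows from \eqref{prod}
with $a=\alpha$ and $u_i=g_{j_i}^s\ge K^{-\bar s}$.
\end{proof}

\begin{thm}
\label{thm:rpf}
There are a probability measure $\nu_s$ with support $C$ and a function $v_s$
such that $L_s^*\nu_s=\lambda_s\nu_s$, $L_sv_s=\lambda_sv_s$, and
$\nu_s(v_s)=1$. Moreover $\lambda_s\asymp1$, and the following hold.

(a) If $u=v_s$ or $u=\lambda_s^{-k}L_s^k1$ with $k\ge0$, then
$\min u\asymp\|u\|_\alpha\asymp1$.

(b) There is $\rho<1$, depending only on the data, such that
$\|\lambda_s^{-k}L_s^kf\|_\alpha\lesssim\rho^k\|f\|_\alpha$ whenever
$\nu_s(f)=0$.

(c) $\|\nu_s-\nu_t\|_*\lesssim|s-t|$.
\end{thm}

\begin{proof}
We omit the subscript $s$ where possible. The Schauder-Tychonoff theorem gives
a probability measure $\nu$ and a number $\lambda=\nu(L1)\asymp1$ with
$L^*\nu=\lambda\nu$. The support of $\nu$ is the union of its images under the
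$\theta_j$, so it is $C$. The functions $u_k=\lambda^{-k}L^k1$ have
$\nu(u_k)=1$, so Lemma~\ref{lem:dist} gives
\begin{equation*}
1\le\|u_k\|_\alpha\lesssim\min u_k\le1.
\end{equation*}
In particular $\lambda=r(L)$. A uniform limit point of the Ces\`aro means of
the $u_k$ is an eigenfunction $v$ with the same bounds. This proves (a).

Let $Pf=L(vf)/(\lambda v)$. Then
$P^kf=\sum_{|\w|=k}\pi_\w\,f\circ\theta_\w$, where the functions
$\pi_\w=g_\w^s\,(v\circ\theta_\w)/(\lambda^kv)$ have sum $1$ and satisfy
$\|\pi_\w\|_\alpha\lesssim\min\pi_\w$. Thus $\sum_\w\min\pi_\w\gtrsim1$ and
$\sum_\w\|\pi_\w\|_\alpha\lesssim1$. With $\osc f=\max f-\min f$, we claim
that, for some $\Gamma\lesssim1$,
\begin{align*}
\osc P^kf&\le(1-\Gamma^{-1})\osc f+\Gamma c^{\beta k}|f|_\alpha,\\
|P^kf|_\alpha&\le\Gamma\osc f+\Gamma c^{\beta k}|f|_\alpha.
\end{align*}
As $P1=1$, we may assume $f(0)=0$. For the first inequality, split $\pi_\w$
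into the constant $\min\pi_\w$ and a nonnegative remainder. The constants
contribute at most $\max_\w\osc(f\circ\theta_\w)$ to the oscillation, and the
remainders at most $(1-\sum_\w\min\pi_\w)\osc f$. For the second, use
$\|f\circ\theta_\w\|_\alpha\le\osc f+|f\circ\theta_\w|_\alpha$. In both cases
Lemma~\ref{lem:dist} gives the claim.

For a large $k$ depending only on the data, $P^k$ therefore contracts the
seminorm $\osc f+|f|_\alpha/(2\Gamma^2)$ by the factor $1-1/(2\Gamma)$. Hence
$|P^kf|_\alpha\lesssim\rho^k|f|_\alpha$ for all $k$, with $\rho<1$. If
$\nu(f)=0$, then $P^k(f/v)$ has integral zero against $v\,d\nu$. It therefore
vanishes somewhere, so $\|P^k(f/v)\|_\alpha\le2|P^k(f/v)|_\alpha$. This proves
(b).

For (c), it suffices to consider $f$ with $\nu_s(f)=0$. By (b), the function
$u=\sum_{k\ge0}\lambda_s^{-k}L_s^kf$ satisfies
$\|u\|_\infty\lesssim\|f\|_\alpha$ and $f=u-\lambda_s^{-1}L_su$. Thus
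\begin{equation*}
|\nu_t(f)|=\big|\nu_t\big(\lambda_t^{-1}L_tu-\lambda_s^{-1}L_su\big)\big|
\lesssim|s-t|\,\|f\|_\alpha.
\end{equation*}
With $t=s$, this argument also shows that $\nu_s$ is unique.
\end{proof}

\section{Estimates for the quantization error}
\label{sec:quant}

We first replace the distance function by a smooth one.

\begin{lem}
\label{lem:psi}
Let $F\subset I$ be a nonempty finite union of points and closed intervals.
There is a function $\psi_F$ with $\|\psi_F\|_\alpha\lesssim1$ and
\begin{equation*}
2^{-\alpha}\dist(x,F)^\alpha\le\psi_F(x)\le\dist(x,F)^\alpha,\qquad x\in I.
\end{equation*}
Consequently, for probability measures $\mu$ and $\mu'$,
\begin{equation}
\label{Vstab}
V_n(\mu)\lesssim V_n(\mu')+\|\mu-\mu'\|_*.
\end{equation}
\end{lem}

\begin{proof}
Let $u(t)=\max\{t(1-t),0\}^\alpha$, a compactly supported function of class
$C^\alpha$ on $\R$. Let $\psi_F$ be the sum of the functions
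$(b-a)^\alpha u((x-a)/(b-a))$ over the components $(a,b)$ of
$(-1,2)\setminus F$. On $(a,b)$, the quotient $(x-a)(b-x)/(b-a)$ lies between
$\min\{x-a,b-x\}$ and half of that number, which gives the pointwise bounds.
The derivatives of order at most $p$ are uniformly bounded. Since the
components are disjoint, $[\psi_F^{(p)}]_\beta\le2[u^{(p)}]_\beta$. To obtain
\eqref{Vstab}, integrate $\psi_Z$, where $Z$ is optimal for $\mu'$.
\end{proof}

\begin{lem}
\label{lem:doubling}
For fixed $A\ge1$, $D>0$, and $0<\tau<1$,
\begin{equation*}
N_s(\eps/A)=O(N_s(\eps)),\qquad
\sum_{k\ge0:\ D\tau^k\ge\eps}N_s(D\tau^k)=O(N_s(\eps)).
\end{equation*}
\end{lem}

\begin{proof}
We use the identity
\begin{equation}
\label{conf}
\nu_s(f)=\lambda_s^{-k}\sum_{|\w|=k}\nu_s(g_\w^s\,f\circ\theta_\w).
\end{equation}
Given $Z$, let $Z'=\bigcup_{|\w|=k}\theta_\w(Z)$. Then
$\dist(\theta_\w(x),Z')\le c^k\dist(x,Z)$, so \eqref{conf} and
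Theorem~\ref{thm:rpf}(a) give $V_{m^kn}(\nu_s)\lesssim c^{k\alpha}V_n(\nu_s)$.
A large fixed $k$ yields the first assertion.

Since $C$ is not a point, we can fix $k$ and two words of length $k$ whose
intervals $\theta_\w(I)$ have disjoint closed $c^k$-neighborhoods. Given $Z$,
let $\w$ be one of the two for which this neighborhood contains at most $|Z|/2$
points of $Z$. Move each of these points to the nearest point of
$\theta_\w(I)$, and let $Z'$ be the preimage of the resulting set under
$\theta_\w$. If there are no such points, let $Z'=\{0\}$. Since $c>K^{-1}$,
\begin{equation*}
\dist(\theta_\w(x),Z)\ge K^{-k}\dist(x,Z'),\qquad x\in I.
\end{equation*}
Keeping only the term $\w$ in \eqref{conf}, we find $A_0>1$, independent of
$\eps$, with $N_s(A_0\eps)\le\max\{1,N_s(\eps)/2\}$. For $\eps<V_1(\nu_s)$ the
maximum is $N_s(\eps)/2$. As $V_1(\nu_s)>0$, the sum in the lemma is dominated
by a geometric series together with a bounded number of terms equal to $1$.
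\end{proof}

The following geometric facts are known. Part (a) is due to Falconer
\cite{Falconer89}; for (b), compare \cite{MU}.

\begin{lem}
\label{lem:geom}
Assume (H2.2), and let $0<h<1$.

(a) $C$ lies within distance $3h$ of a set of $n\lesssim h^{-d}$ of its points.
Hence $N_s(\eps)\lesssim\eps^{-d/\alpha}$ for $\eps\le1$.

(b) If (H2.3) holds, then $d=s_*$, and there is $A$, independent of $h$, such
that $\nu_d([x-h,x+h])$ is at most $Ah^d$ for $x\in I$ and at least $A^{-1}h^d$
for $x\in C$.

(c) If moreover $d<1$, there is an integer $l$ such that every interval
$Q\subset I$ contains an interval of length $|Q|/l$ which misses $C$.
\end{lem}

\begin{proof}
Let $W$ be the set of words $\w$ such that $\|\theta_\w'\|_\infty\le h$, while
no proper initial segment of $\w$ has this property. By Lemma~\ref{lem:dist},
$h/\Gamma\le|\theta_\w'|\le h$ for $\w\in W$, with $\Gamma\lesssim1$. The
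intervals $\theta_\w(I)$, $\w\in W$, cover $C$.

(a) Take a maximal subset of $C$ with mutual distances at least $3h$. For each
of its $n$ points, choose $\w\in W$ such that $\theta_\w(I)$ contains the
point. These $n$ intervals are disjoint. The corresponding maps therefore
generate a subset of $C$ of dimension at least $\log n/\log(\Gamma/h)$, by the
standard bound for contractions with disjoint images and a common lower
Lipschitz constant \cite[Proposition 9.7]{FalconerBook}. Thus
$n\le(\Gamma/h)^d$.

(b) For $s=s_*$, repeated use of $L_s^*\nu_s=\nu_s$ gives
$\nu_s(f)=\sum_{\w\in W}\nu_s(g_\w^s\,f\circ\theta_\w)$. So $\nu_s$ is a sum of
measures of mass $\asymp h^s$, one on each interval $\theta_\w(I)$. If
$x\in C$, then $[x-h,x+h]$ contains one of these intervals. For any $x$, it
meets only $O(1)$ of them, because the sets $\theta_\w(U)$ are disjoint and
have Lebesgue measure at least $|U|h/\Gamma$. This proves the two bounds with
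exponent $s_*$, and they imply $d=s_*$.

(c) Cut $Q$ into $l$ equal intervals. If all of them meet $C$, then (b) gives
$l(|Q|/l)^d=O(|Q|^d)$, which is false for large $l$.
\end{proof}

\section{Construction of the matrices $A_s$ and $B_s$}
\label{sec:matrices}

Put $R=1/(1-c)$. The Bernstein basis of degree $p$ on $[-R,R]$ is
\begin{equation*}
b_i=\binom piX^iY^{p-i},\quad0\le i\le p,\qquad
X(t)=\frac{R+t}{2R},\quad Y(t)=\frac{R-t}{2R}.
\end{equation*}
Fix distinct nodes $t_0,\dots,t_p$ in the smaller interval $[-1/2,1/2]$. For a
function $F$ on that interval, let $\sum_i\ell_i(F)b_i$ be the polynomial which
interpolates $F$ at the nodes. Then $\ell_i(1)=1$ and
$|\ell_i(F)|\le\Lambda\|F\|_\infty$, where $\Lambda$ depends only on $R$ and
the nodes.

\begin{lem}
\label{lem:bern}
If $|a_0|\le1/2$ and $|a_1|\le c$, then
$\ell_i\big(b_k(a_0+a_1t)\big)\ge(4R)^{-p}$ for all $i$ and $k$.
\end{lem}

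\begin{proof}
At $t=\pm R$ we have $|a_0+a_1t|\le\frac12+cR=R-\frac12$, so $X(a_0+a_1t)$ and
$Y(a_0+a_1t)$ are at least $1/(4R)$ there. Each of these affine functions is
thus a combination of $X(t)$ and $Y(t)$ with both coefficients at least
$1/(4R)$. In a product of $p$ such combinations, the coefficient of
$X^iY^{p-i}$ is at least $\binom pi(4R)^{-p}$.
\end{proof}

Let $1/h$ be an integer, and divide $I$ into closed intervals $Q$ of length
$h$, called \emph{cells}, with midpoints $x_Q$. For each $Q$ and $j$, choose a
cell $Q^j$ containing $\theta_j(x_Q)$. Let $\cQ$ be any nonempty family of
cells which is closed under the maps $Q\mapsto Q^j$. The rows and columns of
$M_s$ are indexed by $\cQ\times\{0,\dots,p\}$, and
\begin{equation}
\label{M}
(M_s)_{(Q,i),(Q',k)}=\sum_{j:\ Q^j=Q'}
\ell_i\Big(g_j(x_Q+ht)^s\,
b_k\Big(\frac{\theta_j(x_Q+ht)-x_{Q'}}{h}\Big)\Big).
\end{equation}
Note that the single polynomial belonging to $Q^j$ is used on all of
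$\theta_j(Q)$, even where that interval leaves $Q^j$.

\begin{proof}[Proof of Theorem~\ref{thm:matrices}]
The bound on the number of nonzero entries is clear. If $p=0$, each term of
\eqref{M} is a value of $g_j^s$ and so is positive. If $p\ge1$, put
$a_0=(\theta_j(x_Q)-x_{Q^j})/h$ and $a_1=\theta_j'(x_Q)$. For $|t|\le1/2$,
\begin{equation*}
\Big|\frac{\theta_j(x_Q+ht)-x_{Q^j}}{h}-a_0-a_1t\Big|\lesssim h^\beta,\qquad
\Big|\frac{g_j(x_Q+ht)^s}{g_j(x_Q)^s}-1\Big|\lesssim h^\beta.
\end{equation*}
By Lemma~\ref{lem:bern}, each term of \eqref{M} is at least
$g_j(x_Q)^s\big((4R)^{-p}-\Gamma h^\beta\big)$, with $\Gamma\lesssim1$. This is
positive for small $h$.

Let $v=v_s$ and $w_{Q,i}=\ell_i(v(x_Q+ht))$. Since $\ell_i(1)=1$, we have
$|w_{Q,i}-v(x_Q)|\lesssim h^\beta$, so $w_{Q,i}\ge\frac12\min v$ for small $h$.
The polynomial $v_Q(y)=\sum_kw_{Q,k}b_k((y-x_Q)/h)$ interpolates $v$ at the
points $y_k=x_Q+ht_k$. In terms of divided differences,
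\begin{equation*}
v(y)-v_Q(y)=\big(v[y,y_1,\dots,y_p]-v[y_0,y_1,\dots,y_p]\big)
\prod_{k=1}^p(y-y_k).
\end{equation*}
Each divided difference is a value of $v^{(p)}/p!$ in the convex hull of its
arguments. Hence
\begin{equation}
\label{interp}
|v(y)-v_Q(y)|\le(3h/2)^\alpha\,[v^{(p)}]_\beta/p!
\qquad\text{if }y\in I,\ |y-x_Q|\le h.
\end{equation}
From \eqref{M} and $L_sv=\lambda_sv$ we obtain, with $x=x_Q+ht$,
\begin{equation*}
(M_sw-\lambda_sw)_{Q,i}
=\ell_i\Big(\sum_jg_j(x)^s\,(v_{Q^j}-v)(\theta_j(x))\Big).
\end{equation*}
Here $|\theta_j(x)-x_{Q^j}|\le h$, so \eqref{interp} applies. Also
$\sum_jg_j^s\le\lambda_s\max v/\min v$. It follows that
$|M_sw-\lambda_sw|\le Eh^\alpha\lambda_sw$ coordinatewise, for any
\begin{equation}
\label{E}
E\ge\frac{2\Lambda(3/2)^\alpha}{p!}\cdot
\frac{[v^{(p)}]_\beta\,\max v}{(\min v)^2}.
\end{equation}
By Theorem~\ref{thm:rpf}(a), we may take $E\lesssim1$. Lemma~\ref{lem:nonneg}
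now gives $(1-Eh^\alpha)\lambda_s\le r(M_s)\le(1+Eh^\alpha)\lambda_s$, and
\eqref{main} follows once $Eh^\alpha\le1/2$.

Finally, if $\dist(x_Q,C)\le Rh$, then $\dist(x_{Q^j},C)\le cRh+h/2\le Rh$.
Choose $k$ with $c^k\le h/2$, and let $\cQ$ consist of the cells which can be
reached, by the maps $Q\mapsto Q^j$, from a cell containing $\theta_1^k(0)$.
All their midpoints lie within $Rh$ of $C$. Under (H2.2),
Lemma~\ref{lem:geom}(a) gives $|\cQ|\lesssim h^{-d}$.
\end{proof}

\begin{remark}
For continued fractions, the derivative bounds in \cite[Section 6]{FN1} make
\eqref{E} explicit for every $p$. There is no conflict with Korovkin's second
order barrier for positive approximation schemes, discussed in \cite{Brown}.
The functionals $\ell_i$ are in general not positive, and a nonnegative
polynomial need not have nonnegative coefficients in our basis.
\end{remark}

\section{Computing $\lambda_s$ and $s_*$ at optimal cost}
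\label{sec:alg}

Applying the power method and a root finder to $M_s$ would introduce
logarithmic factors. Moreover, a uniform mesh is wasteful when $\nu_s$ is
unevenly distributed. We avoid both losses by working with atomic measures.
These are stored as lists in increasing order of position, and $\#\mu$ denotes
the number of atoms of $\mu$.

\begin{lem}
\label{lem:compress}
Fix an integer $J\ge2$. Given a probability measure $\mu$ on $I$ with finitely
many atoms, and given $\delta>0$, one can compute a probability measure $\mu'$
such that $\|\mu'-\mu\|_*\le2\delta$ and
\begin{equation*}
\#\mu'\le\frac{2(p+2)}{J}\,\#\mu+J(n+1)
\qquad\text{for every $n$ with }V_n(\mu)\le\delta.
\end{equation*}
The cost is at most $\#\mu$ times a constant depending only on $J$ and $p$.
\end{lem}

\begin{proof}
Group the atoms into consecutive blocks of $J$, leaving fewer than $J$ over. If
a block $G$ has convex hull $[a,b]$, define its \emph{price} to be
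\begin{equation*}
\int_G\min\{x-a,b-x\}^\alpha\,d\mu(x).
\end{equation*}
To \emph{reduce} $G$, split it into two parts at $(a+b)/2$. For each part, let
$z\in\{a,b\}$ be the adjacent endpoint, and replace $\mu$ on that part by a
nonnegative measure on at most $p+2$ of its atoms, with the same integrals of
\begin{equation*}
1,\quad x-z,\quad\dots,\quad(x-z)^p,\quad|x-z|^\alpha.
\end{equation*}
This is Carath\'eodory's construction. While more than $p+2$ atoms remain, find
a linear dependence among the vectors of values of these functions at the
atoms, and shift the masses along it until one vanishes. It takes a bounded
number of operations. A function $f$ differs from its Taylor polynomial of
degree $p$ at $z$ by at most $\|f\|_\alpha|x-z|^\alpha$. Reducing $G$ therefore
changes $\mu$, in the norm $\|\cdot\|_*$, by at most twice the price of $G$.

Let $\mu'$ be obtained by reducing as many blocks as possible, cheapest first,
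subject to a total price of at most $\delta$. These blocks can be found without
sorting. Split the candidates at the median price, which takes linear time
\cite{BFPRT}. If the cheaper half fits into the remaining budget, accept it and
continue with the other half. Otherwise continue with the cheaper half. The
total cost is linear.

Suppose that $V_n(\mu)\le\delta$, and let $Z$ be an optimal set. The hulls of
the blocks are disjoint, so at most $n$ of them meet $Z$. Every other block $G$
has price at most $\int_G\dist(x,Z)^\alpha\,d\mu$, so these other blocks
together fit into the budget. By maximality, at most $n$ blocks are left
unreduced, and the bound on $\#\mu'$ follows.
\end{proof}

\begin{lem}
\label{lem:step}
Let $\mu$ be a probability measure, let $T\ge1$, and put $z=\mu(L_s^T1)$ and
$\hat\mu=z^{-1}(L_s^*)^T\mu$. Then, uniformly in $T$,
\begin{equation*}
|\log z-T\log\lambda_s|\lesssim\|\mu-\nu_s\|_*,\qquad
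\|\hat\mu-\nu_s\|_*\lesssim\rho^T\|\mu-\nu_s\|_*.
\end{equation*}
\end{lem}

\begin{proof}
Let $u=\lambda_s^{-T}L_s^T1$. Then $z\lambda_s^{-T}=\mu(u)=1+(\mu-\nu_s)(u)$,
and $\mu(u)\asymp\|u\|_\alpha\asymp1$ by Theorem~\ref{thm:rpf}(a). This gives
the first estimate. For the second, it suffices to consider $f$ with
$\nu_s(f)=0$. Then $\hat\mu(f)=(\mu-\nu_s)(\lambda_s^{-T}L_s^Tf)/\mu(u)$, and
Theorem~\ref{thm:rpf}(b) applies.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:dim}(a) and \ref{thm:radius}(a)]
Let $\Gamma\ge1$ be a constant which is valid in Lemma~\ref{lem:step}, in
Theorem~\ref{thm:rpf}(c), and in \eqref{Vstab}. Put
\begin{equation*}
q=1-\frac{\log(1/c)}{\log K},\qquad\tau=\frac{1+q}2,\qquad
\eta=\frac1{4\Gamma^2},\qquad\delta_k=\frac{\bar s}{\eta}\,\tau^k.
\end{equation*}
Choose $T$ so large that
\begin{equation}
\label{T}
6\Gamma\rho^T\le\frac1{4\Gamma},\qquad
\frac{6\Gamma}{T\log K}\le(\tau-q)\eta,
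\end{equation}
and let $J=4(p+2)m^T$. All these parameters depend only on the data.

We treat the two problems together. For Theorem~\ref{thm:radius}, let
$\sigma=s$ and $s_k=s$ for all $k$. For Theorem~\ref{thm:dim}, let $\sigma=s_*$
and $s_0=0$; here $\sigma$ is used only in the analysis. Let $\mu_0$ be the
unit mass at $0$. Step $k$ of the algorithm is as follows.

\begin{enumerate}
\item Compute $z_k=\mu_k(L_{s_k}^T1)$ and
$\hat\mu_k=z_k^{-1}(L_{s_k}^*)^T\mu_k$.
\item Obtain $\mu_{k+1}$ from $\hat\mu_k$ by Lemma~\ref{lem:compress}, with
$\delta=\delta_k$.
\item For Theorem~\ref{thm:dim}, let $s_{k+1}$ be the point of $[0,\bar s]$
nearest to $s_k+(\log z_k)/(T\log K)$.
\end{enumerate}

The operator $L_s^*$ replaces a unit mass at $x$ by masses $g_j(x)^s$ at the
points $\theta_j(x)$. The $\theta_j$ are monotone, so the new list is obtained
by merging $m$ ordered lists and combining atoms at equal positions. Thus
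$\#\hat\mu_k\le m^T\#\mu_k$, and step $k$ has cost $\lesssim\#\mu_k$.

We claim that
\begin{equation}
\label{ind}
\|\mu_k-\nu_{s_k}\|_*\le6\delta_k,\qquad|s_k-\sigma|\le\eta\delta_k.
\end{equation}
This is clear for $k=0$. Assume it for $k$. When $s_k$ varies, \eqref{slope}
gives
\begin{equation*}
\Big|s_k+\frac{\log\lambda_{s_k}}{\log K}-s_*\Big|\le q|s_k-s_*|.
\end{equation*}
So Lemma~\ref{lem:step} and \eqref{T} show that, for either problem,
\begin{equation*}
|s_{k+1}-\sigma|\le q\eta\delta_k+\frac{6\Gamma\delta_k}{T\log K}
\le\eta\delta_{k+1}.
\end{equation*}
Next, by Lemma~\ref{lem:step} and Theorem~\ref{thm:rpf}(c),
\begin{equation}
\label{hat}
\|\hat\mu_k-\nu_\sigma\|_*\le6\Gamma\rho^T\delta_k+\Gamma\eta\delta_k
\le\frac{\delta_k}{2\Gamma}.
\end{equation}
Since $\tau\ge1/2$, it follows that
\begin{equation*}
\|\mu_{k+1}-\nu_{s_{k+1}}\|_*
\le2\delta_k+\frac{\delta_k}{2\Gamma}+\Gamma\eta\delta_{k+1}
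\le3\delta_k\le6\delta_{k+1}.
\end{equation*}
This proves \eqref{ind}.

We stop at the first index $k=k_1$ with $12\Gamma\delta_k\le\eps$. By
\eqref{ind} and Lemma~\ref{lem:step}, $s_k$ is then within $\eps/2$ of
$\sigma$, and $T^{-1}\log z_k$ is within $\eps/2$ of $\log\lambda_{s_k}$. This
gives the required interval for either problem.

It remains to count atoms. Let $n_k=N_\sigma(\delta_k/(2\Gamma))$. By
\eqref{Vstab} and \eqref{hat}, $V_{n_k}(\hat\mu_k)\le\delta_k$. Hence
Lemma~\ref{lem:compress} and the choice of $J$ give
$\#\mu_{k+1}\le\frac12\#\mu_k+2Jn_k$. For $k<k_1$ we have
$\delta_k/(2\Gamma)>\eps/(24\Gamma^2)$, so Lemma~\ref{lem:doubling} yields
\begin{equation*}
\sum_{k\le k_1}\#\mu_k\le2+4J\sum_{k<k_1}n_k=O(N_\sigma(\eps)).
\end{equation*}
This bounds the total cost. Under (H2.2) it is $O(\eps^{-d/\alpha})$, by
Lemma~\ref{lem:geom}(a).
\end{proof}

\section{Lower bounds for the number of evaluations}
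\label{sec:lower}

Suppose that an algorithm, run on a given system, makes its evaluations at the
points of $Z$. It behaves identically on every system which coincides with the
given one near $Z$. Its output must therefore be correct for all such systems
in the class, and we need only construct two whose answers are far apart.

We mark the objects belonging to a second system by a tilde. From
$\tilde L_s\tilde v_s=\tilde\lambda_s\tilde v_s$ and
$L_s^*\nu_s=\lambda_s\nu_s$ we obtain the exact identity
\begin{equation}
\label{pert}
(\tilde\lambda_s-\lambda_s)\,\nu_s(\tilde v_s)
=\nu_s\big((\tilde L_s-L_s)\tilde v_s\big).
\end{equation}
Only the unperturbed measure appears here. If the second system satisfies
(H2.1), then Theorem~\ref{thm:rpf} gives
$\tilde\lambda_s\asymp\min\tilde v_s\asymp\|\tilde v_s\|_\alpha\asymp1$.

\begin{proof}[Proof of Theorem~\ref{thm:radius}(b)]
Let $1\le|Z|\le n$. Let $F$ be a union of closed intervals which is a
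neighborhood of $Z$ in $I$, so small that
$\int\dist(x,F)^\alpha\,d\nu_s\ge\frac12V_n(\nu_s)$. Keep the maps $\theta_j$,
and put $\tilde g_j=g_j\exp(\pm\eta\psi_F)$. Since (H2.1) holds strictly and
$\|\psi_F\|_\alpha\lesssim1$, the new systems satisfy (H2.1) for some
$\eta\in(0,1]$ independent of $Z$. We have
$\tilde L_s=\exp(\pm s\eta\psi_F)L_s$, so \eqref{pert} and Lemma~\ref{lem:psi}
give
\begin{equation*}
\pm(\log\tilde\lambda_s-\log\lambda_s)\gtrsim s\eta\,\nu_s(\psi_F)
\gtrsim s\eta\,V_n(\nu_s).
\end{equation*}
Thus, if a rigorous algorithm makes at most $n$ evaluations, then
$V_n(\nu_s)\le A\eps$, with $A\ge1$ independent of $n$ and $\eps$. Hence
$n\ge N_s(A\eps)$, and Lemma~\ref{lem:doubling} completes the proof.
\end{proof}

For the dimension, the weights cannot be changed independently of the maps. We
shall increase $|\theta_j'|$ on $C$ and compensate in the gaps of $C$. The maps
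themselves then move by a smaller order of magnitude than their derivatives.

\begin{proof}[Proof of Theorem~\ref{thm:dim}(b)]
At the expense of the constant $a$, we may assume that $n$ is large, that $Z$
contains $0$ and $1$, and that $Z$ contains $\partial U$ if that set is finite.
Let $\nu=\nu_d$, and let $A$ and $l$ be as in Lemma~\ref{lem:geom}. Let $h$ be
the largest reciprocal of an integer with $4nAh^d\le1/2$, so that $h$ is
comparable to $n^{-1/d}$. Divide $I$ into cells of length $h$. Call a cell $Q$
\emph{free} if the concentric closed interval $3Q$ of length $3h$ misses $Z$.
At most $4n$ cells are not free, so the union of the free cells has
$\nu$-measure at least $1/2$.

For each free $Q$, take a smooth function $\chi_Q\ge0$ which equals $1$ on $Q$
and is supported in $3Q$. Take also a smooth function $\zeta_Q$ with the same
Lebesgue integral, supported in a subinterval of $Q$ of length $h/l$ which
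misses $C$. We choose these by translating and dilating two fixed functions.
Put
\begin{equation*}
\phi(x)=\sum_{Q\text{ free}}\int_0^x(\chi_Q-\zeta_Q)\,dy.
\end{equation*}
Each summand is supported in $3Q$. Hence $\phi$ vanishes near $Z$, and
$\|\phi^{(i)}\|_\infty=O(h^{1-i})$ for each $i$. In particular,
$\|\phi\|_{1+\alpha}=O(h^{-\alpha})$. Moreover,
\begin{equation}
\label{phi}
\phi'\ge0\text{ on }C,\qquad\nu(\phi')\ge1/2.
\end{equation}

With $t=\pm\eta h^\alpha$, define
\begin{equation*}
\tilde\theta_j=\theta_j+t\sgn(\theta_j')\,\phi,\qquad\tilde g_j=g_j+t\phi'.
\end{equation*}
For a small $\eta\in(0,1]$ independent of $Z$ and $n$, we have
$\tilde g_j=|\tilde\theta_j'|$, and all the bounds in (H2.1) hold. The maps
$\tilde\theta_j$ are monotone and agree with $\theta_j$ on $Z$. So
$\tilde\theta_j(I)=\theta_j(I)$, and (H2.2) holds. If $\partial U$ is finite,
then also $\tilde\theta_j(U)=\theta_j(U)$, and (H2.3) holds.

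Now apply \eqref{pert} with $s=d$ and $\tilde v=\tilde v_d$. We have
\begin{equation*}
(\tilde L_d-L_d)\tilde v
=\sum_j(\tilde g_j^d-g_j^d)\,\tilde v\circ\tilde\theta_j
+\sum_jg_j^d\,(\tilde v\circ\tilde\theta_j-\tilde v\circ\theta_j).
\end{equation*}
Since $0<d<1$ and $g_j,\tilde g_j\le1$, the mean value theorem shows that the
first sum is $t\phi'$ times a function which is at least $d\min\tilde v$. By
\eqref{phi}, its $\nu$-integral has the sign of $t$ and modulus at least
$\frac12\eta h^\alpha d\min\tilde v$. With $\gamma=\min\{\alpha,1\}$, the
second sum is uniformly
\begin{equation*}
O(\|t\phi\|_\infty^\gamma)=O(h^{(1+\alpha)\gamma}),
\end{equation*}
and $(1+\alpha)\gamma>\alpha$ for every $\alpha>0$. For large $n$, therefore,
$\pm\log\tilde\lambda_d\ge a_1h^\alpha$, with $a_1>0$ independent of $Z$ and
$n$. By \eqref{slope}, $\pm(\tilde s_*-d)\ge a_1h^\alpha/\log K$, as required.
A rigorous algorithm which makes at most $n$ evaluations must thus have
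$\eps\ge2an^{-\alpha/d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:overlap}]
The set $C$ consists of the numbers with decimal digits in $\{0,2\}$, so
$d=\log_{10}2$. Choose $k\ge1$ with $2^{k-1}\ge|Z|$. For $a\in\{0,2\}^k$, let
$I_a$ be the closed interval of length $10^{-k}$ with left endpoint
$0.a_1\cdots a_k$. These intervals are disjoint, so there is a set $G$ of
$2^{k-1}$ words $a$ for which $I_a$ misses $Z$. Let $\chi:I\to[0,1]$ be smooth,
equal to $1$ on these intervals, and zero near $Z$. For a large integer
$M\ge k$, replace $\theta_2$ by
\begin{equation*}
\tilde\theta_2(x)=(x+10^{-M}\chi(x))/10,
\end{equation*}
and let $\tilde C$ be the new invariant set.

Choose $a_1,a_2,\ldots$ independently and uniformly from $\{0,2\}$. Call
$i\ge1$ \emph{active} if $a_i=0$ and $(a_{i+1},\dots,a_{i+k})\in G$. By the
ergodic theorem, the active indices almost surely have density $1/4$. At each
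active index, choose $\xi_i\in\{0,1\}$ by an independent fair coin, and put
$\xi_i=0$ for all other integers $i$. Define
\begin{equation*}
x_l=\sum_{i\ge1}10^{-i}(a_{l+i}+10^{-M}\xi_{l+i}),\qquad l\ge0.
\end{equation*}
Then $x_l\in I_{(a_{l+1},\dots,a_{l+k})}$, so $\chi(x_l)=1$ when $l$ is active.
Consequently, $x_{l-1}$ equals $\theta_3(x_l)$ if $a_l=2$, equals
$\tilde\theta_2(x_l)$ if $\xi_l=1$, and equals $\theta_1(x_l)$ otherwise. Hence
$x_0\in\tilde C$.

The $i$th decimal digit of $x_0$ is $a_i+\xi_{i-M}$, which determines both
summands. The first $n$ digits of $x_0$ therefore have probability
$2^{-n-F_n}$, where $F_n$ is the number of active indices $i\le n-M$. Almost
surely $F_n/n\to1/4$. The mass distribution principle, in Billingsley's form
for decimal intervals, gives $\dim_H(\tilde C)\ge\frac54\log_{10}2$. Finally,
$\tilde\theta_2\to\theta_2$ in $C^\infty$ as $M\to\infty$.
\end{proof}

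\begin{thebibliography}{99}

\bibitem{Bakhvalov} N. S. Bakhvalov, \emph{On the approximate calculation of
multiple integrals} (1959), English translation in J. Complexity 31 (2015),
502--516.

\bibitem{Baladi} V. Baladi, \emph{Positive transfer operators and decay of
correlations}, World Scientific, 2000.

\bibitem{BFPRT} M. Blum, R. W. Floyd, V. Pratt, R. L. Rivest, and R. E. Tarjan,
\emph{Time bounds for selection}, J. Comput. System Sci. 7 (1973), 448--461.

\bibitem{Bowen} R. Bowen, \emph{Hausdorff dimension of quasi-circles}, Publ.
Math. IH\'ES 50 (1979), 11--25.

\bibitem{Brown} J. Brown, \emph{Rigorous high-order Hausdorff dimension
estimation of limit sets of continued fraction iterated function systems via
B-splines}, arXiv:2604.20812.

\bibitem{BCLU} J. Brown, V. Chousionis, D. Leykekhman, and M. Urba\'nski,
\emph{Rigorous Hausdorff dimension estimates for continued fractions in $\R^d$
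and applications to dimension spectra}, arXiv:2612.22903.

\bibitem{CLUW} V. Chousionis, D. Leykekhman, M. Urba\'nski, and E. Wendt,
\emph{Rigorous Hausdorff dimension estimates for conformal fractals},
arXiv:2408.06330.

\bibitem{CDD} A. Cohen, W. Dahmen, and R. DeVore, \emph{Adaptive wavelet
methods for elliptic operator equations: convergence rates}, Math. Comp. 70
(2001), 27--75.

\bibitem{DeLeo} R. De Leo, \emph{Rigorous computation of norm exponents of real
and complex self-projective IFS, with applications to circle packings,
continued fractions and the Levitt--Yoccoz gaskets}, arXiv:2611.36932.

\bibitem{DM} S. Dereich and T. M\"uller-Gronbach, \emph{Quadrature for
self-affine distributions on $\R^d$}, Found. Comput. Math. 15 (2015),
1465--1500.

\bibitem{Falconer89} K. J. Falconer, \emph{Dimensions and measures of quasi
self-similar sets}, Proc. Amer. Math. Soc. 106 (1989), 543--554.

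\bibitem{FalconerBook} K. J. Falconer, \emph{Fractal geometry}, 2nd ed., Wiley,
2003.

\bibitem{FN1} R. S. Falk and R. D. Nussbaum, \emph{$C^m$ eigenfunctions of
Perron-Frobenius operators and a new approach to numerical computation of
Hausdorff dimension: applications in $\R^1$}, J. Fractal Geom. 5 (2018),
279--337; arXiv:1612.00870.

\bibitem{FN2} R. S. Falk and R. D. Nussbaum, \emph{Hidden positivity and a new
approach to numerical computation of Hausdorff dimension: higher order
methods}, J. Fractal Geom. 9 (2022), 23--72.

\bibitem{Farouki} R. T. Farouki, \emph{The Bernstein polynomial basis: a
centennial retrospective}, Comput. Aided Geom. Design 29 (2012), 379--419.

\bibitem{GL} S. Graf and H. Luschgy, \emph{Foundations of quantization for
probability distributions}, Lecture Notes in Math. 1730, Springer, 2000.

\bibitem{JP} O. Jenkinson and M. Pollicott, \emph{Computing the dimension of
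dynamically defined sets: $E_2$ and bounded continued fractions}, Ergodic
Theory Dynam. Systems 21 (2001), 1429--1445.

\bibitem{KNZ} M. Kesseb\"ohmer, A. Niemann, and S. Zhu, \emph{Quantization
dimensions of compactly supported probability measures via R\'enyi dimensions},
arXiv:2205.15776.

\bibitem{LM} L. J. Lindsay and R. D. Mauldin, \emph{Quantization dimension for
conformal iterated function systems}, Nonlinearity 15 (2002), 189--199.

\bibitem{LL} C. Litterer and T. Lyons, \emph{High order recombination and an
application to cubature on Wiener space}, Ann. Appl. Probab. 22 (2012),
1301--1327.

\bibitem{MU} R. D. Mauldin and M. Urba\'nski, \emph{Dimensions and measures in
infinite iterated function systems}, Proc. London Math. Soc. 73 (1996),
105--154.

\bibitem{McMullen} C. T. McMullen, \emph{Hausdorff dimension and conformal
dynamics, III: computation of dimension}, Amer. J. Math. 120 (1998), 691--721.

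\bibitem{PV} M. Pollicott and P. Vytnova, \emph{Hausdorff dimension estimates
applied to Lagrange and Markov spectra, Zaremba theory, and limit sets of
Fuchsian groups}, arXiv:2012.07083.

\end{thebibliography}

\end{document}
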